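\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of symplectic critical surfaces]
{Existence and non-existence of symplectic critical surfaces in K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Li studied the critical points of $L=\int_\Sigma\frac{1}{\cos\alpha}d\mu$ among symplectic surfaces in a K\"ahler surface $M$. They proved that these are holomorphic if $M$ is K\"ahler--Einstein with positive scalar curvature, and conjectured that every homotopy class of symplectic surfaces contains one. We show that a closed connected symplectic surface $\Sigma$ can be deformed to a non-holomorphic critical surface for some K\"ahler metric if and only if $c_1(M)([\Sigma])\le 0$. The critical surface can be taken strictly stable, and the metric arbitrarily $C^0$-close to the given one in its K\"ahler class. For a fixed metric we disprove the conjecture, with K\"ahler--Einstein examples of each sign. The negative case rests on a rigidity theorem in complex hyperbolic surfaces.
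\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J,\omega)$ be a connected K\"ahler surface with metric $\langle U,V\rangle=\omega(U,JV)$, and let $F:\Sigma\to M$ be an immersion of a closed connected oriented surface. As in \cite{CW}, the K\"ahler angle $\alpha$ is given by $F^*\omega=\cos\alpha\,d\mu$. The immersion is \emph{symplectic} if $\cos\alpha>0$. A point with $\cos\alpha=1$ is a \emph{complex point}, and $F$ is holomorphic if all its points are complex.

Tian conjectured that embedded symplectic surfaces in a compact K\"ahler--Einstein surface can be deformed, in a suitable sense, to symplectic minimal surfaces. With this problem in view, Han and Li \cite{HL} introduced the case $\beta=1$ of the functional
$$
L_\beta=\int_\Sigma\frac{1}{\cos^\beta\alpha}\,d\mu,\qquad \beta\ge0,
$$
and Han, Li and Sun \cite{HLS1} studied the whole family. Its Euler--Lagrange equation is
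\begin{equation}\label{EL}
\cos^3\alpha\,H=\beta\,(J(J\nabla\cos\alpha)^\top)^\bot ,
\end{equation}
where $H$ is the mean curvature vector. We call the symplectic solutions \emph{$\beta$-critical}. For $\beta=1$ they are the symplectic critical surfaces of \cite{HL}, and for $\beta=0$ they are the symplectic minimal surfaces. A solution is \emph{strictly stable} if the second variation of $L_\beta$ is positive definite on normal fields.

The main geometric result of \cite{HL} is that, in a K\"ahler--Einstein surface of nonnegative scalar curvature, symplectic critical surfaces are holomorphic. (In the Ricci-flat case one must allow a change of the parallel complex structure; see Proposition \ref{flat}.) For minimal surfaces this goes back to Wolfson \cite{Wo}. Han, Li and Sun \cite{HLS1} extended it to all $\beta\geq0$. Correcting a computation in \cite{HL}, they also proved Webster's formula \cite{We} for non-holomorphic $\beta$-critical surfaces:
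\begin{equation}\label{web}
c_1(M)([\Sigma])=-P,
\end{equation}
where $P$ is the number of complex points counted with multiplicity.

Much less is known about existence. Han and Li \cite{HL} conjectured that \emph{every homotopy class of symplectic surfaces in a K\"ahler surface contains a symplectic critical surface}. Arezzo \cite{A} obtained non-holomorphic strictly stable symplectic minimal spheres by deforming holomorphic ones, and strictly stable solutions persist under small changes of $\beta$ \cite{HLS1}. Compactness is studied in \cite{HLS2}, and singularities of the gradient flow in \cite{Wa}.

In this paper we first show that, once the K\"ahler potential may vary, the sign in (\ref{web}) is the only obstruction to existence. To make the negative statements as strong as possible we allow branch points. A \emph{branched $\beta$-critical surface} is a smooth map from a closed connected Riemann surface which, outside a finite set, is a conformal immersion satisfying (\ref{EL}) and $\inf\cos\alpha>0$.

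\begin{theorem}\label{main}
Let $M$ be a K\"ahler surface, let $\beta\ge0$, and let $F_0:\Sigma\to M$ be a symplectic immersion with homology class $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $c_1(M)(A)\le0$.
\item[(b)] For some K\"ahler form on $(M,J)$, the class $A$ is represented by a non-holomorphic branched $\beta$-critical surface.
\item[(c)] $F_0$ is homotopic, through symplectic immersions, to an immersion $F$ with the following property. There are K\"ahler forms $\omega_k=\omega+2i\partial\bar\partial\varphi_k$, converging to $\omega$ in $C^{0,\gamma}$ for every $\gamma<1$, such that $F$ is non-holomorphic, $\beta$-critical and strictly stable for every $\omega_k$.
\end{enumerate}
In {\rm(c)} the $\varphi_k$ are supported in a fixed compact set, $F$ has exactly $-c_1(M)(A)$ complex points, and if $F_0$ is an embedding then the homotopy is an isotopy.
\end{theorem}

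For immersions, (b)$\Rightarrow$(a) is (\ref{web}). The new implication is (a)$\Rightarrow$(c). When $c_1(M)(A)<0$ it produces closed critical surfaces whose K\"ahler angle is not constant. It gives a corrected form of the conjecture, and it identifies exactly the K\"ahler classes in which the rigidity theorem of Han and Li holds.

\begin{corollary}\label{dense}
Let $M$ be compact and $\beta\geq 0$. Fix a homotopy class of maps $\Sigma\to M$ whose homology class $A$ has $\omega(A)>0$. Let $\mathcal U$ be the set of K\"ahler forms in $[\omega]$ for which this homotopy class contains a non-holomorphic strictly stable $\beta$-critical immersion. If $c_1(M)(A)>0$, then $\mathcal U$ is empty. If $c_1(M)(A)\le0$, then $\mathcal U$ is open in the $C^\infty$ topology and dense in the $C^{0,\gamma}$ topology for every $\gamma<1$.
\end{corollary}

\begin{corollary}\label{sharp}
Let $M$ be compact and $\beta\ge0$. All closed $\beta$-critical surfaces of all K\"ahler metrics in $[\omega]$ are holomorphic if and only if $c_1(M)=\lambda[\omega]$ for some $\lambda>0$.
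\end{corollary}

In a K\"ahler--Einstein surface of negative scalar curvature, condition (a) always holds. Even so, rigidity survives in complex hyperbolic surfaces under a hypothesis on the fundamental group. Let $\mathbb B$ denote the complex hyperbolic plane.

\begin{theorem}\label{hyp}
Let $M=\mathbb B/\Gamma$ be a complex hyperbolic surface and let $0\le\beta\le4/3$. Let $F:\Sigma\to M$ be a branched $\beta$-critical surface such that $F_*\pi_1(\Sigma)\subset\Gamma$ preserves a complex geodesic $C\subset\mathbb B$. Then $F$ is holomorphic, and the corresponding lift of $F$ to universal covers takes values in $C$.
\end{theorem}

For $\beta=0$ this follows from the convexity of the distance to $C$. For $\beta>0$ the mean curvature does not vanish, and we compensate for it by a function of the K\"ahler angle.

We then disprove the conjecture as it was stated, for a fixed metric.

\begin{theorem}\label{counter}
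Let $M$ be a compact K\"ahler surface and $\beta\ge0$. In each of the following cases there is a symplectic immersion which is not homotopic to any branched $\beta$-critical surface:
\begin{enumerate}
\item[(1)] $c_1(M)$ is not a nonpositive multiple of $[\omega]$;
\item[(2)] $M$ is Ricci-flat;
\item[(3)] $M$ is complex hyperbolic and contains a closed immersed totally geodesic complex curve, and $\beta\le4/3$.
\end{enumerate}
There is a symplectic embedding with the same property if
\begin{enumerate}
\item[(4)] $M$ is the Hirzebruch surface $\mathbb F_2$ with any K\"ahler metric;
\item[(5)] $M$ is a product of two elliptic curves with a flat product metric.
\end{enumerate}
\end{theorem}

Cases (1), (2), (4) and (5) follow quickly by combining the known rigidity results with Gromov's $h$-principle and classical facts on curves. Related phenomena for area minimizers in K3 surfaces were found by Micallef and Wolfson \cite{MW}. Case (3) needs Theorem \ref{hyp}. We do not decide the conjecture for \emph{embedded} surfaces in K\"ahler--Einstein surfaces of negative scalar curvature, and we do not know whether the bound $4/3$ is needed.

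In Section 2 we rewrite (\ref{EL}) as a Cauchy--Riemann equation, extending the twistor description of minimal surfaces due to Eells and Salamon \cite{ES}. Section 3 contains the rigidity results, and Section 4 the proof of Theorem \ref{main}. There we cancel complex points while keeping the surface symplectic. Without the symplectic constraint such cancellation is due to Eliashberg and Kharlamov \cite{EK}; our argument is a single corrugation in the sense of convex integration \cite{G}. We then correct the K\"ahler potential. The dependence of the area on the potential was studied, for a different purpose, by Arezzo and Sun \cite{AS}. Theorem \ref{counter} is proved in Section 5.

\section{The Euler--Lagrange equation as a Cauchy--Riemann equation}

A \emph{unit $(2,0)$-form} at a point of $M$ is a form $\Omega=dz\wedge dw$, where $z,w$ are unitary coordinates on the tangent space. These forms define the Hermitian metric of the canonical bundle $K_M$. Lagrange's identity reads
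\begin{equation}\label{lag}
|U\wedge V|^2=\omega(U,V)^2+|\Omega(U,V)|^2 .
\end{equation}
Define $I_2,I_3$ by $\Omega(U,V)=\langle I_2U,V\rangle+i\langle I_3U,V\rangle$. Then $J,I_2,I_3$ satisfy the quaternion relations, with $JI_2=I_3$. They form an orthonormal basis of a parallel bundle $E\subset{\rm End}(TM)$ which does not depend on $\Omega$.

Let $e_1,e_2$ be an oriented orthonormal basis of a symplectic plane, and put $\zeta=\Omega(e_1,e_2)$, so that $|\zeta|=\sin\alpha$. The map $I\mapsto Ie_1$ is an isometry from $E$ onto $e_1^\bot$. Hence there is exactly one unit element $n\in E$ with $ne_1=e_2$, namely
$$
n=\cos\alpha\,J+({\rm Re}\,\zeta)I_2+({\rm Im}\,\zeta)I_3 .
$$
We associate with $n$ the $(2,0)$-form
\begin{equation}\label{s}
s=\frac{e^{\beta/\cos\alpha}}{1+\cos\alpha}\,\bar\zeta\,\Omega ,
\end{equation}
which does not depend on $\Omega$ either. Along a symplectic immersion $F$, it is a smooth section of $F^*K_M$ whose zeros are the complex points. We set
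\begin{equation}\label{u}
f=\frac1{\cos\alpha},\qquad u=\log|s|=\log\tan\frac\alpha2+\beta f .
\end{equation}
The pulled-back connection and the induced conformal structure make $F^*K_M$ a holomorphic line bundle over $\Sigma$.

\begin{theorem}\label{CR}
A symplectic immersion of a surface, closed or not, is $\beta$-critical if and only if $s$ is a holomorphic section of $F^*K_M$.
\end{theorem}

{\it Proof.} Both equations hold in the interior of the set of complex points. By continuity it is enough to show that they are equivalent at each point $p$ with $\alpha(p)\ne0$. Choose $e_1,e_2$ with $\nabla e_k=0$ at $p$, and choose $\Omega$ along $\Sigma$ with vanishing covariant derivative at $p$. Subscripts on $n,f,u,\alpha,\theta$ denote derivatives in the directions $e_k$ at $p$.

Since $ne_1=e_2$ and $ne_2=-e_1$, we have $\bar\nabla_{e_1}(ne_1)+\bar\nabla_{e_2}(ne_2)=0$ at $p$. That is,
\begin{equation}\label{nH}
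nH=-(n_1+n_2n)e_1 .
\end{equation}
The element $J'=J-\cos\alpha\,n$ has length $\sin\alpha$, anticommutes with $n$, and exchanges the tangent and normal planes. For a tangent vector $U$ we have $(JU)^\top=\cos\alpha\,nU$ and $(JU)^\bot=J'U$. So (\ref{EL}) is equivalent to
\begin{equation}\label{H}
H=-\beta J'n\nabla f ,
\end{equation}
and hence to $nH=-\beta J'(f_1+f_2n)e_1$. Put $\eta_k=n_k-\beta f_kJ'$, which is orthogonal to $n$. By (\ref{nH}), equation (\ref{EL}) becomes $\eta_1+\eta_2n=0$, or $\eta_1=n\eta_2$.

Write $\zeta=e^{i\theta}\sin\alpha$ and $m=\cos\theta\,I_2+\sin\theta\,I_3$, and set
$$
B_1=-\sin\alpha\,J+\cos\alpha\,m,\qquad B_2=Jm .
$$
Then $n=\cos\alpha\,J+\sin\alpha\,m$, and
$$
nB_1=B_2,\quad nB_2=-B_1,\quad J'=-\sin\alpha\,B_1,\quad n_k=\alpha_kB_1+\sin\alpha\,\theta_kB_2 .
$$
As $u_k=\alpha_k/\sin\alpha+\beta f_k$, we obtain $\eta_k=\sin\alpha\,(u_kB_1+\theta_kB_2)$. Thus $\eta_1=n\eta_2$ means $u_1=-\theta_2$ and $u_2=\theta_1$. Since $s=e^{u-i\theta}\Omega$, this is the equation $\bar\nabla_{e_1}s+i\bar\nabla_{e_2}s=0$.
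\hfill Q.E.D.

\medskip
As a first consequence we obtain local solutions.

\begin{lemma}\label{disc}
Every symplectic plane $\Pi\subset T_xM$ is tangent at $x$ to a small embedded $\beta$-critical disc. If $\Pi$ is complex, the disc can be chosen so that $s$ has a simple zero at $x$.
\end{lemma}

{\it Proof.} Formula (\ref{s}) defines a diffeomorphism $n\mapsto s$ from the bundle of open hemispheres $\{n\in E:|n|=1,\ \langle n,J\rangle>0\}$ onto an open set $Z\subset K_M$. Give $Z$ the almost complex structure which, at the point $s$, acts by $n$ on the horizontal space and by $i$ on the vertical space. Suppose that $(F,s)$ is a pseudoholomorphic disc in $Z$ with $dF\ne0$. Then $F_y=nF_x$, so $F$ is a conformal symplectic immersion and $s$ is its section (\ref{s}). The vertical part of the equation says that $s$ is holomorphic. Hence $F$ is $\beta$-critical.

By the theorem of Nijenhuis and Woolf \cite{NW}, through any point of an almost complex manifold there is a smooth pseudoholomorphic disc tangent to any given direction. Apply this at the point of $Z$ determined by $\Pi$, to a vector with nonzero horizontal part in $\Pi$ and nonzero vertical part.
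\hfill Q.E.D.

\section{The K\"ahler angle and rigidity}

We first record the form which the results of \cite{HL,HLS1} take in this language, now with branch points allowed.

\begin{proposition}\label{webster}
Let $F$ be a non-holomorphic branched $\beta$-critical surface with homology class $A$. Then $s$ has finitely many zeros, $c_1(M)(A)\le0$, and away from the zeros and the branch points
\begin{equation}\label{Du}
\Delta u={\rm Ric}(Je_1,e_2).
\end{equation}
\end{proposition}

{\it Proof.} The section $s$ is bounded, and holomorphic outside a finite set. It therefore extends to a holomorphic section of $F^*K_M$, which is not identically zero. So this bundle has degree $-c_1(M)(A)\ge0$. Equation (\ref{Du}) is the formula for the curvature of $F^*K_M$ in terms of a holomorphic section.
\hfill Q.E.D.

\begin{proposition}\label{flat}
Suppose that $M$ carries a parallel unit $(2,0)$-form $\Omega$. Then $\zeta$ is constant on every branched $\beta$-critical surface, and the surface is holomorphic for a parallel complex structure $n$ on $M$.
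\end{proposition}

{\it Proof.} The quotient $s/\Omega$ extends to a holomorphic function on $\Sigma$, and so is constant. Hence $\zeta$ is constant, and $n$ has constant coefficients in the parallel frame $J,I_2,I_3$.
\hfill Q.E.D.

\medskip
{\it Proof of Theorem \ref{hyp}.} Equation (\ref{EL}) is scale invariant, so we may take the holomorphic sectional curvature to be $-4$. Then ${\rm Ric}(Je_1,e_2)=-6\cos\alpha$. Let $r$ be the distance to $C$ in $\mathbb B$. The function $h=\log\cosh r$ is smooth on $\mathbb B$, and by hypothesis it defines a function on $\Sigma$.

Put $T=\tanh r$ and $\nu=\bar\nabla r$; at points of $C$ let $\nu$ be any unit normal to $C$. The Hessian of $r$ has eigenvalue $2\coth 2r$ on $J\nu$, and $\tanh r$ on the complex line orthogonal to $\nu$. Hence $\bar\nabla h=T\nu$, and the Hessian of $h$ has eigenvalues $1-T^2$ on $\nu$, $1+T^2$ on $J\nu$, and $T^2$ on the orthogonal complex line. Write $\xi=\nu^\top$ and $\xi'=(J\nu)^\top$. Taking the trace over $T\Sigma$ gives
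\begin{equation}\label{Dh}
\Delta h=|\xi|^2+|\xi'|^2+2T^2|\nu^\bot|^2+T\langle H,\nu^\bot\rangle .
\end{equation}

We have $\xi'=\cos\alpha\,n\xi+J'\nu^\bot$. By the Cauchy--Schwarz inequality,
$$
\sin^2\alpha\,(1-|\xi|^2)=|J'\nu^\bot|^2\le(|\xi'|+\cos\alpha\,|\xi|)^2\le(1+\cos\alpha)(|\xi'|^2+\cos\alpha\,|\xi|^2).
$$
Dividing by $1+\cos\alpha$ yields $|\xi|^2+|\xi'|^2\ge1-\cos\alpha$. By (\ref{H}) we also have $|H|=\beta\sin\alpha\,|\nabla f|$. Completing the square in $T|\nu^\bot|$ in (\ref{Dh}), we find
\begin{equation}\label{Dh2}
\Delta h\ge1-\cos\alpha-\frac{\beta^2}{8}\sin^2\alpha\,|\nabla f|^2 .
\end{equation}

Suppose that $F$ is not holomorphic. We work away from the finitely many complex points and branch points. By (\ref{u}),
$$
\nabla u=\Big(\beta+\frac1{f^2-1}\Big)\nabla f=(\beta+\cot^2\alpha)\nabla f .
$$
So the function
$$
\Phi=\frac\beta2(f-1)^2+\log(1+f)
$$
satisfies $\nabla\Phi=(f-1)\nabla u$. Together with (\ref{Du}) this gives
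$$
\Delta\Phi=-6(1-\cos\alpha)+(\beta+\cot^2\alpha)|\nabla f|^2 .
$$
Adding six times (\ref{Dh2}) and using $\beta\le4/3$, we get
$$
\Delta(6h+\Phi)\ge\Big(\beta+\cot^2\alpha-\frac34\beta^2\sin^2\alpha\Big)|\nabla f|^2\ge\cot^2\alpha\,|\nabla f|^2 .
$$
A bounded subharmonic function on the complement of a finite set in a closed Riemann surface is constant. Hence $\nabla f=0$, and $u$ is constant. This contradicts $\Delta u=-6\cos\alpha<0$.

Thus $F$ is holomorphic and $H=0$. Now (\ref{Dh}) shows that $h$ is subharmonic, hence constant. Then (\ref{Dh}) forces $\xi=0$, so $|\nu^\bot|=1$ and $T=0$. Therefore the lift of $F$ lies in $C$.
\hfill Q.E.D.

\section{Construction of critical surfaces}

For a symplectic immersion $F$, let $\mathcal S\subset\Sigma$ be the set consisting of the complex points and the preimages of the self-intersection points. We say that $F$ is \emph{prepared} if its only self-intersections are transverse double points, $\mathcal S$ is finite, and (\ref{EL}) holds in a neighbourhood of $\mathcal S$.

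\begin{proposition}\label{prep}
Let $F_0$ be a symplectic immersion with homology class $A$, and suppose that $P=-c_1(M)(A)\ge0$. Then $F_0$ is homotopic, through symplectic immersions, to a prepared immersion with exactly $P$ complex points. If $F_0$ is an embedding, the homotopy is an isotopy.
\end{proposition}

{\it Proof.} We modify $F_0$ in two steps, and write $F$ for the current immersion.

\emph{Step 1.} The complex planes form a submanifold of codimension two in the Grassmann bundle. By transversality, after a small perturbation the only self-intersections are transverse double points, $s$ is transverse to the zero section, and no zero of $s$ lies over a double point. Since $F^*K_M$ has degree $P$, the section $s$ has at least $P$ zeros. Select $P$ of them, $p_1,\dots,p_P$. As $\Sigma$ is connected, there is a closed coordinate disc $D\subset\Sigma$ which contains all the zeros in its interior and contains no preimage of a double point.

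At each $p_j$, and at each preimage of a double point, take a disc given by Lemma \ref{disc} tangent to the corresponding sheet. At $p_j$ we take one on which $s$ has a simple zero. Each disc is locally the graph of a normal field $X$ with $X=0$ and $\nabla X=0$ at the centre. Cutting $X$ off at scale $\delta$ changes $F$ by $O(\delta)$ in $C^1$. For small $\delta$ this is a deformation through symplectic immersions, it leaves the double points unchanged, and all zeros of $s$ stay in the interior of $D$. Now (\ref{EL}) holds near the preimages of the double points. It also holds near small disjoint closed discs $D_j\subset{\rm int}\,D$ about the $p_j$, and in $D_j$ the only zero of $s$ is the simple zero $p_j$.

\emph{Step 2.} It remains to remove the complex points in $D'=D\setminus\bigcup_j{\rm int}\,D_j$, without changing $F$ near $\partial D'$. Let $x,y$ be oriented coordinates on $D$. Let $\Omega$ be a smooth unit $(2,0)$-form near the embedded disc $F(D)$, and put
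$$
a=\Omega(F_x,F_y):D\to\mathbb C .
$$
By (\ref{s}), $\bar a$ is a positive multiple of $s/\Omega$. So $a$ has winding number $-P$ on $\partial D$ and $-1$ on each $\partial D_j$, and its total winding number on $\partial D'$ is zero. Hence there is a smooth nowhere vanishing function $b:D'\to\mathbb C$ which equals $a$ outside a compact set $K\subset{\rm int}\,D'$.

The loop
$$
\ell(\tau)=-\cos2\tau+i\cos\tau
$$
avoids $(-\infty,0]$, because its real part is $1$ whenever its imaginary part vanishes. Choose $\lambda\in C_c^\infty({\rm int}\,D')$ with $\lambda\ge0$ and $\lambda|b|\min|\ell|>|a|$ on $K$. Then
\begin{equation}\label{nonzero}
a+\lambda b\,\ell(\tau)\ne0\quad\mbox{on }D',\mbox{ for all }\tau.
\end{equation}
On $K$ this follows from the choice of $\lambda$. Outside $K$ the expression equals $b(1+\lambda\ell(\tau))$.

Let $\mathcal N$ be the $\omega$-orthogonal complement of $T\Sigma$. The real linear map $\mathcal N\to\mathbb C$, $V\mapsto\Omega(V,F_y)$, is an isomorphism. Indeed, an element of its kernel has the form $V=c_1F_y+c_2JF_y$ with real $c_1,c_2$. The condition $\omega(F_y,V)=0$ gives $c_2=0$, and then $\omega(F_x,V)=0$ gives $c_1=0$. So there are sections $V_1,V_2$ of $\mathcal N$, compactly supported in ${\rm int}\,D'$, with
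$$
\Omega(V_1,F_y)=\lambda b,\qquad\Omega(V_2,F_y)=i\lambda b .
$$
For $0\le t\le1$ and large $N$, define
$$
G^t=\exp_F\Big(\frac tN\Big(-\frac12\sin(2Nx)V_1+\sin(Nx)V_2\Big)\Big).
$$
Uniformly in $t$, we have
$$
G^t_x=F_x+t\big(-\cos(2Nx)V_1+\cos(Nx)V_2\big)+O(N^{-1}),\qquad G^t_y=F_y+O(N^{-1}).
$$
Consequently
\begin{align*}
\omega(G^t_x,G^t_y)&=\omega(F_x,F_y)+O(N^{-1}),\\
\Omega(G^1_x,G^1_y)&=a+\lambda b\,\ell(Nx)+O(N^{-1}).
\end{align*}
For large $N$ every $G^t$ is therefore a symplectic immersion. By (\ref{nonzero}) and compactness, $G^1$ has no complex point in $D'$. Finally, $G^t|_{D'}$ is the graph of a $C^0$-small section in a tubular neighbourhood of $F(D')$ which meets $F(\Sigma)$ only in $F(D')$. So no self-intersection is created, and $G^1$ is the required immersion.
\hfill Q.E.D.

\medskip
We next examine how $L_\beta$ depends on the K\"ahler form. Let $\omega'$ be a K\"ahler form with $\omega'^2=e^w\omega^2$. If $\Omega$ is a unit form for $\omega$, then $e^{w/2}\Omega$ is one for $\omega'$. By (\ref{lag}), the integrand of $L_\beta(G;\omega')$ in local coordinates is
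\begin{equation}\label{integrand}
\frac{\big(\omega'(G_x,G_y)^2+e^w|\Omega(G_x,G_y)|^2\big)^{(1+\beta)/2}}{\omega'(G_x,G_y)^\beta}\,dx\wedge dy .
\end{equation}
Thus the metric enters only through $G^*\omega'$ and the volume form.

Let $F$ be prepared, and let $\Sigma'$ be the complement in $\Sigma$ of small open discs about the points of $\mathcal S$. The normal exponential map of $\omega$ gives coordinates $(p,v)$, with $p\in\Sigma'$ and $v$ a short normal vector at $p$, on a tube which meets $F(\Sigma)$ only in $F(\Sigma')$. We write $\Delta_v$ for the Euclidean Laplacian in $v$. For a normal field $X$ on $\Sigma$, put $F_t=\exp_F(tX)$.

\begin{lemma}\label{vary}
Let $\psi$ be a smooth function supported in the interior of the tube. Suppose that, for small $v$, it is a homogeneous polynomial in $v$ of degree $d\ge3$. Let $\omega'$ be a K\"ahler form equal to $\omega$ at the points of $F(\Sigma)$. Then, as $t\to0$,
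\begin{align*}
&L_\beta(F_t;\omega'+2i\partial\bar\partial\psi)-L_\beta(F_t;\omega')\\
&\qquad=\frac{1+\beta}2\int_{\Sigma'}\frac{\sin^2\alpha}{\cos^\beta\alpha}\,(\Delta_v\psi)(p,tX)\,d\mu+O(|t|^{d-1}).
\end{align*}
\end{lemma}

{\it Proof.} The form $\sigma=2i\partial\bar\partial\psi$ is $O(|v|^{d-2})$, so $\omega'+\sigma$ is K\"ahler near $F(\Sigma)$. Since $\sigma$ is closed, $\partial_tF_t^*\sigma$ is the exterior derivative of the $1$-form $\sigma(\partial_tF_t,dF_t(\cdot))$. This $1$-form is smooth in $(t,p)$ and vanishes to order $d-2$ at $t=0$. As $F_0^*\sigma=0$, it follows that $F_t^*\sigma=O(|t|^{d-1})$.

The trace of $\sigma$ with respect to $\omega$ is the Riemannian Laplacian of $\psi$ on $M$, which is $\Delta_v\psi+O(|v|^{d-1})$. Also $\omega'-\omega=O(|v|)$ and $2(d-2)\ge d-1$. Hence
$$
\log\frac{(\omega'+\sigma)^2}{\omega'^2}=\Delta_v\psi+O(|v|^{d-1}).
$$
At $t=0$, the derivative of (\ref{integrand}) with respect to $w$ is $\frac{1+\beta}2\sin^2\alpha\cos^{-\beta}\alpha\,d\mu$. The formula follows.
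\hfill Q.E.D.

\begin{proposition}\label{pot}
Let $F$ be prepared. For small $\varepsilon>0$ there are K\"ahler forms $\omega_\varepsilon=\omega+2i\partial\bar\partial\varphi_\varepsilon$, with $\varphi_\varepsilon$ supported within distance $\varepsilon$ of $F(\Sigma)$ and
$$
\|\omega_\varepsilon-\omega\|_{C^0}\le C\varepsilon,\qquad\|\omega_\varepsilon-\omega\|_{C^1}\le C,
$$
for which $F$ is $\beta$-critical and strictly stable.
\end{proposition}

{\it Proof.} Write the first variation of $L_\beta(\,\cdot\,;\omega)$ at $F$ as $\int_\Sigma\langle\mathcal E,X\rangle d\mu$. The normal field $\mathcal E$ vanishes near $\mathcal S$, and $\sin\alpha>0$ outside $\mathcal S$. So
$$
Y=-\frac{\cos^\beta\alpha}{4(1+\beta)\sin^2\alpha}\,\mathcal E
$$
is a smooth normal field vanishing near $\mathcal S$. Let $\kappa\ge0$ be a smooth function on $\Sigma$ vanishing near $\mathcal S$, and let $\Lambda\ge0$; both are chosen below. Take $\Sigma'$ so that its interior contains the supports of $Y$ and $\kappa$. Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and set
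$$
\varphi_\varepsilon(p,v)=\chi\Big(\frac{|v|^2}{\varepsilon^2}\Big)\Big(|v|^2\langle Y(p),v\rangle+\Lambda\kappa(p)|v|^4\Big),
$$
extended by zero. For fixed $\kappa$ and $\Lambda$ we have $\|\varphi_\varepsilon\|_{C^j}\le C\varepsilon^{3-j}$ for $j\le3$. This gives the stated bounds and shows that $\omega_\varepsilon$ is K\"ahler for small $\varepsilon$. Moreover $\omega_\varepsilon=\omega$ at the points of $F(\Sigma)$. The germ of $\omega_\varepsilon$ along $F(\Sigma)$ does not depend on $\varepsilon$, so neither do the first and second variations at $F$.

In two variables,
$$
\Delta_v(|v|^2\langle Y,v\rangle)=8\langle Y,v\rangle,\qquad\Delta_v|v|^4=16|v|^2 .
$$
By Lemma \ref{vary} with $d=3$, the cubic term changes the first variation by
$$
4(1+\beta)\int_\Sigma\frac{\sin^2\alpha}{\cos^\beta\alpha}\langle Y,X\rangle\,d\mu=-\int_\Sigma\langle\mathcal E,X\rangle\,d\mu .
$$
By the same lemma with $d=4$, the quartic term does not change the first variation. Hence $F$ is $\beta$-critical for $\omega_\varepsilon$. The case $d=4$ also shows that the second variation is
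\begin{equation}\label{Q}
Q_\Lambda(X)=Q_0(X)+16(1+\beta)\Lambda\int_\Sigma\kappa\,\frac{\sin^2\alpha}{\cos^\beta\alpha}\,|X|^2d\mu ,
\end{equation}
where $Q_0$ does not depend on $\kappa$ or $\Lambda$.

The form $Q_0$ satisfies the strict Legendre--Hadamard condition (compare \cite{HL,HLS1}). Indeed, let $W$ be a unit normal vector and $e_1,e_2$ any oriented orthonormal tangent frame. On the plane element $(e_1+tW)\wedge e_2$ the integrand is
$$
(1+t^2)^{(1+\beta)/2}(\cos\alpha+t\,\omega(W,e_2))^{-\beta},
$$
and its second derivative at $t=0$ is
$$
\frac{1+\beta}{\cos^\beta\alpha}\Big(1+\beta\,\frac{\omega(W,e_2)^2}{\cos^2\alpha}\Big)>0 .
$$
G\aa rding's inequality therefore gives constants $c_0,C_0>0$ with
$$
Q_0(X)\ge c_0\|X\|_{W^{1,2}}^2-C_0\|X\|_{L^2}^2 .
$$
By the H\"older and Sobolev inequalities, there is an open neighbourhood $U$ of $\mathcal S$, of sufficiently small area, such that $C_0\int_U|X|^2d\mu\le\frac12c_0\|X\|^2_{W^{1,2}}$ for all $X$. Choose $\kappa=1$ outside $U$. On the compact set $\Sigma\setminus U$ the function $\sin\alpha$ has a positive lower bound. So for large $\Lambda$ the last term of (\ref{Q}) is at least $C_0\int_{\Sigma\setminus U}|X|^2d\mu$. Then $Q_\Lambda(X)\ge\frac12c_0\|X\|^2_{W^{1,2}}$.
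\hfill Q.E.D.

\medskip
{\it Proof of Theorem \ref{main}.} Clearly (c) implies (b), and (b) implies (a) by Proposition \ref{webster}. Assume (a). Take $F$ from Proposition \ref{prep} and $\omega_\varepsilon$ from Proposition \ref{pot}. By interpolation, $\|\omega_\varepsilon-\omega\|_{C^{0,\gamma}}\le C\varepsilon^{1-\gamma}$. Since $F$ has only finitely many complex points, it is not holomorphic. This proves (c) and the additional assertions.
\hfill Q.E.D.

\medskip
For the remaining results we need the following case of Gromov's $h$-principle for symplectic immersions; see \cite{G}, and \cite[Theorem 2.7 and the proof of Proposition 2.8]{Li}.

\begin{theorem}[Gromov]\label{gromov}
A continuous map from a closed connected oriented surface to a symplectic $4$-manifold $(M,\omega)$, whose homology class $A$ satisfies $\omega(A)>0$, is homotopic to a symplectic immersion.
\end{theorem}

{\it Proof of Corollary \ref{dense}.} If $c_1(M)(A)>0$, apply Proposition \ref{webster}. Otherwise, for each K\"ahler form in $[\omega]$ the homotopy class contains a symplectic immersion by Theorem \ref{gromov}, and Theorem \ref{main} gives density.

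At a strictly stable solution, the Jacobi operator is self-adjoint, strongly elliptic and injective. It is therefore an isomorphism from $C^{2,\gamma}$ to $C^{0,\gamma}$ normal fields. The implicit function theorem gives a nearby solution for every $C^\infty$-close K\"ahler form. This solution is smooth by elliptic regularity, and it remains symplectic, non-holomorphic and strictly stable. So $\mathcal U$ is open.
\hfill Q.E.D.

\medskip
{\it Proof of Corollary \ref{sharp}.} If $c_1(M)=\lambda[\omega]$ with $\lambda>0$, then $c_1(M)$ is positive on every symplectic surface, and Proposition \ref{webster} applies.

Otherwise there is an integral class $A$ with $\omega(A)>0$ and $c_1(M)(A)\le0$. This is clear if $c_1(M)$ is a nonpositive multiple of $[\omega]$. If the two classes are linearly independent, take a lattice point in the nonempty open cone $\{\omega>0,\ c_1(M)<0\}\subset H_2(M;\mathbb R)$. Represent $A$ by a map from a connected surface and apply Corollary \ref{dense}.
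\hfill Q.E.D.

\section{Homotopy classes without critical surfaces}

We use two standard facts (see \cite{BHPV}). First, a compact Ricci-flat K\"ahler surface is finitely covered by a torus or a K3 surface, and the cover carries a parallel unit $(2,0)$-form. Second, suppose that a holomorphic map from a closed connected Riemann surface of genus $g$ to a compact K\"ahler surface represents a class $A$ which is primitive modulo torsion. Then the map is birational onto its image, and the adjunction formula gives
\begin{equation}\label{adj}
2g-2\le A\cdot A-c_1(M)(A).
\end{equation}
Note also that, by adding handles, any class can be represented by maps from connected surfaces of arbitrarily large genus.

\medskip
{\it Proof of Theorem \ref{counter}.} (1) The open cone $\{\omega>0,\ c_1(M)>0\}$ is nonempty, so it contains a class $A$ which is primitive modulo torsion. By Theorem \ref{gromov}, $A$ is represented by a symplectic immersion of a surface whose genus violates (\ref{adj}). A homotopic branched $\beta$-critical surface would be holomorphic by Proposition \ref{webster}, which is impossible.

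(2) Let $\pi:\hat M\to M$ be a finite cover with a parallel unit $(2,0)$-form. Choose $A\in H_2(\hat M;\mathbb Z)$, primitive modulo torsion, with $\pi^*\omega(A)>0$. Represent it by a symplectic immersion $\hat F_0$ of a surface of genus $g$, where $2g-2>A\cdot A$. A branched $\beta$-critical surface homotopic to $\pi\circ\hat F_0$ lifts to one in $\hat M$ with class $A$. By Proposition \ref{flat}, the lift is holomorphic for a parallel complex structure, whose first Chern class vanishes. This contradicts (\ref{adj}).

(3) Write $M=\mathbb B/\Gamma$. By hypothesis there is a complex geodesic $C$ whose stabilizer $\Gamma_0\subset\Gamma$ has compact quotient $C_0=C/\Gamma_0$. Let $\Sigma$ have larger genus than $C_0$, and let $\Sigma\to C_0$ be a map of degree one which collapses the extra handles. Its composition with $C_0\to M$ has positive symplectic area, so it is homotopic to a symplectic immersion.

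Suppose that $F$ is a branched $\beta$-critical surface in this homotopy class. Lift the homotopy to $\mathbb B/\Gamma_0$, which deformation retracts onto $C_0$. By Theorem \ref{hyp}, the lift of $F$ is a holomorphic map $\Sigma\to C_0$, and it has degree one. It is therefore an isomorphism, contrary to the choice of genus.

For the last two cases, recall that two smooth holomorphic curves meeting transversally at one point can be smoothed to a connected embedded symplectic surface. One replaces $\{zw=0\}$ by $\{zw=\varepsilon\chi\}$, where $\chi$ is a cutoff function equal to $1$ near the origin and $\varepsilon$ is small.

(4) Let $S$ be the section of $\mathbb F_2$ with $S\cdot S=-2$, and let $R$ be a fibre. Smoothing $S\cup R$ gives an embedded symplectic sphere with class $A=[S]+[R]$. Here $c_1(M)(A)=2$ and $A\cdot[S]=-1$. A branched $\beta$-critical surface in the class $A$ would be holomorphic by Proposition \ref{webster}. Its image would be an irreducible curve having negative intersection with $S$, and hence equal to $S$. But $A$ is not a multiple of $[S]$.

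(5) Let $M=T_1\times T_2$. Smoothing $(T_1\times\{0\})\cup(\{0\}\times T_2)$ gives an embedded symplectic surface of genus two, with class $A=[T_1]+[T_2]$. Let $F$ be a homotopic branched $\beta$-critical surface. By Proposition \ref{flat}, $F^*\Omega=\zeta\,d\mu$ with $\zeta$ constant. Since $\Omega(A)=0$, we get $\zeta=0$, so $F$ is holomorphic. Its projection to $T_1$ is then a holomorphic map of degree one from a surface of genus two to a torus, which is impossible.
\hfill Q.E.D.

\begin{remark}\rm
The conjecture is not restored by letting an immersed surface break into several pieces. Give $\mathbb{CP}^1\times\mathbb{CP}^1$ any K\"ahler form in the class $c_1(M)$. By Theorem \ref{gromov}, the class of bidegree $(2,-1)$ contains a symplectic immersed sphere. By Proposition \ref{webster}, all branched $\beta$-critical surfaces are holomorphic and so have nonnegative bidegree. Hence no finite union of them represents this class.
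\end{remark}

\begin{remark}\rm
The convergence in Theorem \ref{main}(c) cannot be improved to $C^1$. Equation (\ref{EL}) involves only the metric and its first derivatives, so $F$ would then be $\beta$-critical for $\omega$ itself. The classes in cases (2), (3) and (5) of Theorem \ref{counter} satisfy $c_1(M)(A)\le0$ and contain no such surface.
\end{remark}

\begin{thebibliography}{HLS2}

\bibitem[A]{A} C. Arezzo, Minimal surfaces and deformations of holomorphic curves in K\"ahler--Einstein manifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 473--481.

\bibitem[AS]{AS} C. Arezzo and J. Sun, A variational characterization of $J$-holomorphic curves in symplectic manifolds, arXiv:1211.7016.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CW]{CW} S. S. Chern and J. Wolfson, Minimal surfaces by moving frames, Amer. J. Math. 105 (1983), 59--83.

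\bibitem[ES]{ES} J. Eells and S. Salamon, Twistorial construction of harmonic maps of surfaces into four-manifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 589--640.

\bibitem[EK]{EK} Ya. Eliashberg and V. Kharlamov, On the number of complex points of a real surface in a complex surface, Proc. Leningrad International Topology Conference (1982), 143--148.

\bibitem[G]{G} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[HL]{HL} X. Han and J. Li, Symplectic critical surfaces in K\"ahler surfaces, J. Eur. Math. Soc. 12 (2010), 505--527; arXiv:0711.2211.

\bibitem[HLS1]{HLS1} X. Han, J. Li and J. Sun, The deformation of symplectic critical surfaces in a K\"ahler surface--I, arXiv:1504.04138.

\bibitem[HLS2]{HLS2} X. Han, J. Li and J. Sun, The deformation of symplectic critical surfaces in a K\"ahler surface--II: Compactness, arXiv:1607.01606.

\bibitem[Li]{Li} T.-J. Li, Existence of symplectic surfaces, arXiv:0812.4929.

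\bibitem[MW]{MW} M. Micallef and J. Wolfson, Area minimizers in a K3 surface and holomorphicity, Geom. Funct. Anal. 16 (2006), 437--452.

\bibitem[NW]{NW} A. Nijenhuis and W. Woolf, Some integration problems in almost-complex and complex manifolds, Ann. of Math. 77 (1963), 424--489.

\bibitem[Wa]{Wa} W. Wang, Finite-time singularities of the $L_\beta$-gradient flow in a K\"ahler surface, arXiv:2611.28821.

\bibitem[We]{We} S. Webster, Minimal surfaces in a K\"ahler surface, J. Differential Geom. 20 (1984), 463--470.

\bibitem[Wo]{Wo} J. Wolfson, Minimal surfaces in K\"ahler surfaces and Ricci curvature, J. Differential Geom. 29 (1989), 281--294.

\end{thebibliography}

\end{document}
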